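\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{An elementary approach to the regularity of the\\ Non-dynamic Parabolic Fractional Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the regularity theorems of Athanasopoulos, Caffarelli and Milakis for the obstacle problem for $(\partial_t-\Delta)^s$, $0<s<1$. Solutions are $C^{1,s}$ in space, the time derivative decays at a H\"older rate at free boundary points of positive parabolic density, and the free boundary is $C^{1,\alpha}$ in space and time near non-degenerate points. All estimates are local. Besides classical interior theory, the tools are the maximum principle, the Poisson kernel and one Gaussian Poincar\'e inequality.
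\end{abstract}

\section{Introduction}

Heat that enters a medium through a semi-permeable wall obeys a one-sided boundary condition. Suppose that the conductivity and the capacity of the medium equal $y^\g$ at distance $y$ from the wall, with $\g=1-2s$ and $0<s<1$. Then the temperature on the wall solves
$$\min\{(\partial_t-\Delta)^su,\ u-\psi\}=0$$
(see \cite{NS}, \cite{ST}). The two main theorems on this problem in \cite{ACM} are the optimal regularity of the space derivatives (Theorem 5.5 there) and the space-time regularity of the free boundary at non-degenerate points (Theorem 7.2). They appear below as Theorems \ref{optimal} and \ref{fb}.

The proofs in \cite{ACM} rest on global a priori bounds, a preliminary H\"older estimate for the flux, a monotonicity formula used in a bootstrap, hole filling, and the elliptic theory of \cite{CSS} and \cite{CDS}. A local treatment was given in \cite{BDGP}. There $u_t$ is bounded first and time is frozen; the work is then done by the elliptic frequency formula of \cite{CDS} and the epiperimetric inequality of \cite{GPPS}. For $s=\frac12$ see also \cite{ACM1}, \cite{DGPT} and \cite{PZ}. We use none of these results.

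In \S\ref{prel} we compare solutions with a quadratic polynomial in a flat cylinder, as in \cite{Caf} and \cite{ACS}. This gives a version of Domar's theorem \cite{Dom}, from which the local Lipschitz and semi-convexity bounds follow in a few lines (\S\ref{basic}). Optimal regularity is proved in \S\ref{space}. The principle is that of \cite{AC}, \cite{CF} and \cite{ACM}: the flux is small on half of the hyperplane, and a first eigenvalue fixes its decay. Our simplification is to work at a point off the coincidence set. There the quantity to be estimated is finite to begin with, and the error can be absorbed, so no H\"older estimate or bootstrap is needed. A single growth lemma treats the time derivative (\S\ref{time}). In \S\ref{free} we find a direction of monotonicity and conclude by a boundary Harnack argument in the manner of \cite{DS1} and \cite{DS2}.

Two comments on the statements are in order. The H\"older continuity of the time derivative is asserted in \cite[Theorem 6.2]{ACM} in a neighborhood of a point of positive density. We prove it only at the point, and Remark \ref{jump} shows that for local solutions the stronger form is false. On the other hand, the non-degenerate points of \cite{ACM} include some at which the free boundary is tangent to a plane $t=\text{const}$ (Remark \ref{horizontal}). These are not described by the blow-up profile in \cite[Lemma 7.3]{ACM}, nor are they regular in the sense of \cite{BDGP}. Theorem \ref{fb} covers them.

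\section{Preliminaries}\label{prel}

We write $x\in\R^{n-1}$, $X=(x,y)$ and $z=(x,t)$, and call $\{y=0\}$ the thin space. For a function $h(z,y)$ put
$$Lh=h_t-\Delta_xh-h_{yy}-\frac{\g}{y}h_y,\qquad Nh(z)=-\lim_{y\to0^+}y^\g h_y(z,y).$$
The backward and two-sided thin cylinders are
$$Q_r'(z_0)=B_r'(x_0)\times(t_0-r^2,t_0],\qquad D_r'(z_0)=B_r'(x_0)\times(t_0-r^2,t_0+r^2),$$
and $Q_r=Q'_r\times(0,r)$, $D_r=D'_r\times(0,r)$. By scaling and covering, an estimate between two concentric cylinders holds between any two.

In a cylinder of radius $y/2$ centered at height $y$, the operator $L$ is uniformly parabolic with smooth coefficients after rescaling. There we use the classical derivative estimates, $L^2$--$L^\infty$ estimate, Harnack inequality and strong maximum principle \cite{Lie}. In particular, a bounded solution satisfies $|D_z^jh|\le Cy^{-2j}$. We also use the Poisson kernel \cite{NS}, \cite{ST},
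$$P_s(z,y)=c_s\,y^{2s}\,t^{-1-s}e^{-y^2/4t}\,W(x,t)\quad(t>0),\qquad P_s=0\quad(t\le0),$$
where $W$ is the heat kernel of $\R^{n-1}$. It has integral one in $z$. If $\phi$ is continuous with compact support, then $P_s*\phi$ solves $Lh=0$ and takes the boundary values $\phi$ continuously.

\begin{defn}
Let $F\ge0$. A function $h$, continuous up to $y=0$ and $C^2$ for $y>0$, is \emph{$F$-admissible} if $Lh\ge-F$ and $Nh\ge0$ at every thin point where $h<0$.
\end{defn}

If $g\ge0$ on the thin space, $Ng\ge0$ and $Lg\ge F$, then $h+g$ is $0$-admissible. Our barriers are built from $y^{2s}$, which solves $Lh=0$, and from two polynomials. With $\kappa=n/(1+\g)$,
$$\Theta=|x|^2-t-\kappa y^2\ \text{ satisfies }\ L\Theta=1,\qquad\text{and}\qquad L\big(|X|^2+(2n+3)t\big)\ge1 .$$

\begin{lemma}\label{mp}
Let $h$ be $0$-admissible in a bounded cylinder resting on the thin space, and continuous in its closure. If $h\ge0$ on the parabolic boundary outside the thin face, then $h\ge0$.
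\end{lemma}

\begin{proof}
Otherwise, for small $\e>0$, the function $g=h+\e(t-y^{2s})$ has its minimum at a point where $h<0$. This point is not in $\{y>0\}$, because $Lg\ge\e$. It is not on the thin face, because $Ng\ge2s\e$ there.
\end{proof}

\begin{lemma}\label{strip}
Let $h\ge-m$ be $mr^{-2}$-admissible in $Q_r'(z_0)\times(0,\delta r]$, and let $\delta_0=(4\kappa)^{-1/2}$.

(a) If $m'\ge0$ and $h\ge-m'$ on $\{y=\delta r\}$, then $h(z_0,y)\ge-m'-\kappa\delta^2m$.

(b) If $\delta=\delta_0$ and $h\ge m$ on $\{y=\delta_0r\}$, then $h(z_0,y)\ge\frac m2(y/\delta_0r)^{2s}$.
\end{lemma}

\begin{proof}
Normalize $z_0=0$ and $r=m=1$. Apply Lemma \ref{mp} to $h+m'+\Theta+\kappa\delta^2$ for (a), and to $h+2\Theta-\frac12(y/\delta_0)^{2s}$ for (b).
\end{proof}

\begin{lemma}\label{domar}
Let $h$ be $0$-admissible in $Q_1$ and continuous in $\overline{Q_1}$. If $h\ge-Ay^{-k}$ with $k>0$, then $h\ge-C(n,s,k)A$ in $Q_{1/2}$.
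\end{lemma}

\begin{proof}
Let $d(z)$ be the largest $r$ with $Q_r'(z)\subset Q_1'$, and let $M=\sup d^k\,h^-<\infty$. Fix $(z,y)$ and put $r=d(z)/2$. On $Q'_r(z)$ we have $d\ge r$, so $h\ge-Mr^{-k}$ there. Hence
$$h^-(z,y)\le A(\delta r)^{-k}+\kappa\delta^2Mr^{-k},$$
by Lemma \ref{strip}(a) if $y\le\delta r$ and by hypothesis otherwise. Thus $M\le2^kA\delta^{-k}+2^k\kappa\delta^2M$. Choose $\delta$ so that $2^k\kappa\delta^2=\frac12$.
\end{proof}

\begin{lemma}\label{linear}
Let $h$ be continuous in $\overline{Q_1}$, with $Lh=0$ and $|h|\le1$. Suppose that either $Nh=0$, or $\phi=h(\cdot,0)$ satisfies $\|\phi\|_{C^4}\le1$. Then $|D^j_zh|\le C$ in $Q_{1/2}$ for $j\le4$. In the second case,
\begin{equation}\label{expansion}
h(z,y)=\phi(z)+b(z)y^{2s}+\frac{(\phi_t-\Delta\phi)(z)}{2(1+\g)}\,y^2+O(y^{2+2s}),\qquad|b|\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta^j_\zeta h$ be the $j$-th difference of $h$ in $z$ with step $\zeta$. It is $O(|\zeta|^jy^{-2j})$, and $C|\zeta|^j\pm\delta_\zeta^jh$ is $0$-admissible in both cases. Lemma \ref{domar} gives the first claim.

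Put $H=\partial_t-\Delta_x$. Then $(y^\g(Hh)_y)_y=y^\g H^2h=O(y^\g)$, so $Hh=H\phi+O(y^{2s})$. Now integrate $(y^\g h_y)_y=y^\g Hh$ twice.
\end{proof}

\section{The problem and the basic estimates}\label{basic}

Let $\psi(z)$ be a $C^2$ obstacle. A \emph{solution} is a function $u$, continuous up to $y=0$, such that
\begin{equation}\label{problem}
Lu=0\ \ \text{for }y>0,\qquad\min\{u-\psi,\ Nu\}=0\ \ \text{for }y=0 .
\end{equation}
This is the local form of both the bounded and the whole-space problem in \cite{ACM}; as there, a smooth right-hand side can be moved into the obstacle. No assumption is made on initial or lateral data. We set
$$v=u-\psi,\qquad V=v(\cdot,0),\qquad w=-y^\g u_y,\qquad\mu=Nu .$$
The coincidence set is $\Lambda=\{V=0\}$, and the free boundary is its boundary in the thin space. The flux $w$ solves the conjugate equation, in which $\g$ is replaced by $-\g$ and $s$ by $\sigma:=1-s$.

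In this section and the next, $u$ is a solution in $Q_4$ with $|u|$, $|\nabla_z\psi|$, $|D_x^2\psi|\le1$. Constants depend only on $n$ and $s$.

\begin{lemma}\label{apriori}
In $Q_3$ we have $|\nabla_zu|\le C$, $D_x^2u\ge-C$ and $|w|\le C$.
\end{lemma}

\begin{proof}
Consider
$$h_1=u(z+\zeta,y)-u(z,y)+|\zeta|,\qquad h_2=u(z+\zeta,y)+u(z-\zeta,y)-2u(z,y)+|\zeta|^2,$$
where in $h_2$ the vector $\zeta$ is spatial. Both are nonnegative on $\Lambda$, because $u\ge\psi$. Off $\Lambda$ we have $\mu(z)=0$, so $Nh_i\ge0$. Thus both are $0$-admissible (compare \cite{ACM1}, \cite{PZ}). Since $h_i\ge-C|\zeta|^iy^{-2i}$, Lemma \ref{domar} gives the first two bounds.

It follows that $w_y=y^\g(\Delta_xu-u_t)\ge-Cy^\g$. As $w(z,0^+)=\mu\ge0$ and $w$ is bounded at height $3$, the third bound follows.
\end{proof}

If $D_z^2\psi$ is bounded, the same proof gives a local form of the quasi-convexity in $(x,t)$ of \cite{ACM1}. We shall not need it.

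Fix $C_0$ so large that
$$\omega:=w+C_0y^{2\sigma}\qquad\text{satisfies}\qquad\omega_y\ge0 .$$
Then $\omega$ is a bounded nonnegative solution of the conjugate equation, and $\omega(z,0^+)=\mu(z)$. Integrating $v_y=-y^{-\g}w$ gives
\begin{equation}\label{vertical}
\frac{y^{2s}}{2s}\,\mu(z)-Cy^2\ \le\ V(z)-v(z,y)\ \le\ \frac{y^{2s}}{2s}\,\omega(z,y).
\end{equation}

\section{Optimal regularity in space}\label{space}

We need two lemmas. The first says that $\mu$ is controlled on half of the thin space by a single value of $\omega$.

\begin{lemma}\label{half}
Let $z_0\in Q_2'$ be translated to the origin, and let $0<\ell\le1$. There is a half-space $\Pi\subset\R^{n-1}$ with $0\in\partial\Pi$ such that
$$\mu(x,t)\le\omega(0,\ell)+C\ell^{-2s}\big(|x|^2+|t|+\ell^2\big)\qquad\text{for }x\in\Pi\cap B_1',\ -1\le t\le0 .$$
\end{lemma}

\begin{proof}
Choose $\Pi$ so that $x\cdot\nabla_xv(0,\ell)\ge0$ on $\Pi$. For $z=(x,t)$ with $x\in\Pi$, Lemma \ref{apriori} gives $v(z,\ell)\ge v(0,\ell)-C(|x|^2+|t|)$. We may assume $\mu(z)>0$, so that $V(z)=0$. By \eqref{vertical},
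$$v(z,\ell)\le-\frac{\ell^{2s}}{2s}\mu(z)+C\ell^2,\qquad v(0,\ell)\ge-\frac{\ell^{2s}}{2s}\omega(0,\ell).$$
Combine the three inequalities.
\end{proof}

For $t<0$ let $G=c|t|^{-(n-\g)/2}e^{-|X|^2/4|t|}$, normalized so that $y^{-\g}G\,dX$ is a probability measure on $\R^n_+$. Let $\|\cdot\|_t$ be its $L^2$ norm. Note that $y^{-\g}G_t=-\dv(y^{-\g}\nabla G)$.

\begin{lemma}\label{poincare}
Let $g$ be bounded and locally Lipschitz in $\R^n_+$, with bounded support. If $g(x,0^+)=0$ whenever $x_1>0$, then $\sigma\|g\|_t^2\le2|t|\,\|\nabla g\|_t^2$.
\end{lemma}

\begin{proof}
Put $\rho=(x_1^2+y^2)^{1/2}$ and $\Phi=(\rho-x_1)^\sigma$. This function is homogeneous of degree $\sigma$, and $\dv(y^{-\g}\nabla\Phi)=0$. Hence
$$-\dv(y^{-\g}G\nabla\Phi)=\frac{\sigma}{2|t|}\,y^{-\g}G\Phi,\qquad y^{-\g}\Phi_y=\sigma\frac{(\rho+x_1)^s}{\rho}\le2|x_1|^{-\sigma}.$$
Integrate the inequality $|\nabla g|^2\ge\nabla\Phi\cdot\nabla\big(g^2/(\Phi+\e)\big)$ against $y^{-\g}G$ over $\{y>\eta\}$:
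$$\|\nabla g\|_t^2\ge\frac{\sigma}{2|t|}\int_{y>\eta}\frac{\Phi}{\Phi+\e}\,g^2y^{-\g}G\,dX-\int_{y=\eta}\frac{g^2}{\Phi+\e}\,y^{-\g}\Phi_yG\,dx .$$
As $\eta\to0$, we have $g\to0$ for $x_1>0$ and $y^{-\g}\Phi_y\to0$ for $x_1<0$. So the last integral tends to zero by dominated convergence. Then let $\e\to0$.
\end{proof}

\begin{thm}\label{optimal}
Let $z_0\in Q_2'$ be a free boundary point or a point outside $\Lambda$. Then
\begin{equation}\label{flux}
|y^\g u_y|\le Cr^{1-s}\qquad\text{in }D_r(z_0)\cap Q_3,\quad0<r\le1 .
\end{equation}
Moreover, $u$ is $C^{1,s}$ in $x$ on $B_1'$, with norm at most $C$ for all $0\le y<1$ and $-1<t\le0$.
\end{thm}

\begin{proof}
Since $w$ is continuous for $y>0$, it suffices to prove \eqref{flux} for $z_0\notin\Lambda$. Translate $z_0$ to the origin. Take $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$, and set
$$I(t)=\|\chi\omega\|_t^2,\qquad A=\sup_{0<r\le1}r^{-\sigma}I(-r^2)^{1/2}.$$
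Near the origin $Nu=0$, so Lemma \ref{linear} gives $\omega_y=O(y^\g)$ and $\omega=O(y^{2\sigma})$ there. Therefore $A<\infty$. Our task is to bound $A$ by a universal constant.

\textit{Step I: $A$ controls $\omega$.} Let $r\le\frac18$ and $(x,t,y)\in D_r\cap\{t\le-t_0\}$. Interior estimates for $u_t$ give $|\omega_t|\le Cy^{\g-1}$. Since $\omega_y\ge0$, the value of $\omega$ at this point exceeds its value at $(x,-r^2,r)$ by at most $Cr^{2\sigma}$. The $L^2$--$L^\infty$ estimate bounds the latter value by $C\sup_{[-2r^2,-r^2]}I^{1/2}$. As $\omega$ is bounded, we get for all $r\le1$
\begin{equation}\label{pointwise}
0\le\omega\le C(A+1)r^\sigma\qquad\text{in }D_r(z_0)\cap Q_3 .
\end{equation}

\textit{Step II: a differential inequality.} Differentiate $\int_{y>\eta}\chi^2\omega^2y^{-\g}G\,dX$ in $t$ and integrate by parts. The result is
$$\int_{y>\eta}\Big(-2|\nabla(\chi\omega)|^2G+\omega^2\big(2|\nabla\chi|^2G+\nabla\chi^2\cdot\nabla G\big)\Big)y^{-\g}+\int_{y=\eta}\chi^2\big(\omega^2G_y-2\omega\omega_yG\big)y^{-\g}.$$
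The boundary integral is nonpositive, and $G$ and $\nabla G$ are bounded where $\nabla\chi\ne0$. Letting $\eta\to0$, we obtain in the sense of distributions
\begin{equation}\label{energy}
I'\le-2\|\nabla(\chi\omega)\|_t^2+C .
\end{equation}

Fix $t=-r^2$ and put $\ell=r^{2/(1+s)}\le r$. Then $r^2\ell^{-2s}=\ell^\sigma=r^{\sigma+\e}$, where $\e=\sigma^2/(1+s)$. Let $q(x)$ be the right-hand side in Lemma \ref{half}. By \eqref{pointwise} at scale $\ell$,
$$\|q\|_t+r\|\nabla q\|_t\le C(A+1)r^{\sigma+\e}.$$
After a rotation, Lemma \ref{poincare} applies to $g=(\chi\omega-q)^+$. It yields
$$I^{1/2}\le\Big(\frac{2|t|}{\sigma}\Big)^{1/2}\|\nabla(\chi\omega)\|_t+E,\qquad E:=C(A+1)r^{\sigma+\e}.$$
Hence $2\|\nabla(\chi\omega)\|_t^2\ge\frac{\sigma}{|t|}(I-2EI^{1/2})$. Since $I^{1/2}\le Ar^\sigma$, inequality \eqref{energy} becomes
$$\big(|t|^{-\sigma}I\big)'\le C(A+1)^2|t|^{\e/2-1}+C|t|^{-\sigma}.$$

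\textit{Step III: absorption.} Fix $\rho\in(0,1)$. Integrate from $-\rho^2$ to $-r^2$ when $r<\rho$, and use $I\le C$ when $r\ge\rho$. This gives
$$A^2\le C\rho^{-2\sigma}+C\rho^\e(A+1)^2 .$$
Since $A$ is finite, a small universal $\rho$ gives $A\le C$. Now \eqref{pointwise} proves \eqref{flux}.

\textit{Step IV: the tangential estimate.} Let $z\in Q'_{3/2}$, let $\zeta$ be spatial with $r=|\zeta|\le\frac18$, and let $\delta^2_\zeta$ be the centered second difference. We claim that $\delta_\zeta^2u(z,0)\le Cr^{1+s}$. This is clear if $z$ and $z\pm\zeta$ all lie in $\Lambda$.

Otherwise apply \eqref{flux}, with radius $4r$, at one of the three points that is not in $\Lambda$. Then $|u(\cdot,0)-u(\cdot,r)|\le Cr^{1+s}$ at all three. Along the segment joining them at height $r$, interior estimates for $w$ give
$$\Delta_xu=u_t+y^{-\g}w_y\le Cr^{s-1}.$$
Together with $D_x^2u\ge-C$, this gives $|D_x^2u|\le Cr^{s-1}$ there, and the claim follows.

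Lemma \ref{domar}, applied to $Cr^{1+s}-\delta_\zeta^2u$, extends the claim to $y>0$. So $-Cr^2\le\delta^2_\zeta u\le Cr^{1+s}$ in $Q_{5/4}$. A bounded function with second differences $O(|\zeta|^{1+s})$ is locally $C^{1,s}$ \cite[Ch.~V, \S4]{Stein}.
\end{proof}

The exponent cannot be improved, as the stationary solution $(\rho+x_1)^s(x_1-s\rho)$ with $\rho=(x_1^2+y^2)^{1/2}$ shows.

\section{The time derivative}\label{time}

From now on $u$ is a solution in a two-sided cylinder about the origin, and constants may depend on $u$ and $\psi$. We have $Lv=f$, where $f=\Delta\psi-\psi_t$.

\begin{defn}
The origin has \emph{positive parabolic density} if there are $c_0,r_0>0$ such that $|\Lambda\cap Q_r'|\ge c_0|Q_r'|$ for all $r\le r_0$.
\end{defn}

\begin{thm}\label{decay}
Let the origin be a free boundary point of positive parabolic density, and let $f_t$ be bounded. There is $\alpha=\alpha(n,s,c_0)\in(0,1)$ such that, for small $r$,
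$$|v_t|\le Cr^\alpha\quad\text{in }D_r .$$
If $D_x^2f$ is bounded, then also $D_x^2v\ge-Cr^\alpha$ in $D_r$.
\end{thm}

\begin{proof}
Consider the quotients $(v(x,t\pm\tau,y)-v(x,t,y))/\tau$ with $\tau>0$, and $\delta_\zeta^2v/|\zeta|^2$ with $\zeta$ spatial. They are nonnegative on $\Lambda$. As in Lemma \ref{apriori}, they are $C$-admissible and bounded below by $-C$. It therefore suffices to take a $1$-admissible $h\ge-1$ with $h\ge0$ on $\Lambda$, and to prove that $m(r)=\sup_{D_r}h^-$ satisfies
$$m(\theta r)\le(1-c)m(r)+2r^2$$
for some $\theta,c\in(0,1)$ depending on $n,s,c_0$.

Adding $t+r^2$ to $h$, we may assume that $h$ is $0$-admissible. Rescale so that $D_r$ becomes $D_K$, with $K$ large, and so that $h\ge-1$ there. Take a cutoff $0\le\chi\le1$ supported in $D_2'$ and equal to $1$ on $Q_1'$. Put $g=P_s*\big(\chi(1-h^-)\big)$. The maximum principle in $\{|X|<K,\ |t|<4\}$ gives
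$$1+h\ge g-K^{-2}\big(|X|^2+(2n+3)(t+4)\big).$$
The boundary values of $g$ equal $1$ on $\Lambda\cap Q_1'\cap\{t<-c_0/2\}$, a set of measure at least $\frac{c_0}2|Q_1'|$. So, with $\tau=\sqrt{c_0}/4$, we have $g\ge3c$ on $D'_{2\tau}\times\{\delta_0\tau\}$ for some $c=c(n,s,c_0)>0$.

Choose $K$ so that $1+h\ge2c$ on this set. Lemma \ref{strip}(b), applied to $1+h-c$ with $m=c$, gives $h\ge-1+c$ in $D_{\delta_0\tau}$.
\end{proof}

\begin{remark}\label{jump}
The conclusion does not extend to a neighborhood. For $\mu=\mu(t)$ continuous with compact support, the potential
$$\mathcal P\mu(t,y)=c\int_{-\infty}^t\mu(\tau)(t-\tau)^{s-1}e^{-y^2/4(t-\tau)}\,d\tau$$
solves $L\mathcal P\mu=0$ and $N\mathcal P\mu=\mu$, for a suitable $c>0$. Let $a_k\downarrow0$, and let $\eta_k\ge0$ be cutoffs with disjoint supports in $(0,1)$ and $\eta_k=1$ near $a_k$. Put $\mu_k=((t-a_k)^+)^{1-s}\eta_k$.

The trace of $\mathcal P\mu_k$ equals $c'(t-a_k)^+$ near $a_k$ and is smooth elsewhere. So it equals $\psi_k+c'(a_k-t)^+\eta_k$ with $\psi_k$ smooth. If $\e_k>0$ decreases fast enough, then $\sum\e_k\mathcal P\mu_k$ solves \eqref{problem} with the smooth obstacle $\sum\e_k\psi_k$. The origin is a free boundary point of density one, but $V_t$ jumps at every $a_k$.
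\end{remark}

\section{Regularity of the free boundary}\label{free}

Let $B_r^*=\{|X|^2+t^2<r^2\}$. The following notion is that of \cite{ACM}, where a multiple of $y^2$ is added to $v$; this does not affect $l$.

\begin{defn}
A free boundary point at the origin is \emph{non-degenerate} if it has positive parabolic density and $0<l<\infty$, where
$$l=\limsup_{r\to0}\ r^{-1-s}\sup_{B_r^*}|v| .$$
\end{defn}

\begin{thm}\label{fb}
Let $\psi\in C^4$, and let the origin be a non-degenerate free boundary point. Then near the origin the free boundary is a $C^{1,\alpha}$ hypersurface of $\R^{n-1}\times\R$, for some $\alpha>0$.
\end{thm}

\begin{remark}\label{horizontal}
The hypersurface can be horizontal. Let $\eta\ge0$ be a cutoff equal to $1$ near $t=0$. Take $u=\mathcal P(t^-\eta)$, and let $\psi$ be the trace of $\mathcal P(-t\eta)$. Near the origin $V=c(t^+)^{1+s}$ and $|v|\le C(|t|^{1+s}+|t|y^{2s}+y^2)$. So the origin is non-degenerate, and the free boundary is $\{t=0\}$.
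\end{remark}

The condition $l<\infty$ will not be used. We begin with a normalization. Let $T$ be the third order Taylor polynomial of $\psi$ at the origin. Subtract $T$ from $\psi$, and subtract from $u$ the polynomial solution
$$\sum_jc_jy^{2j}(\partial_t-\Delta_x)^jT,\qquad c_0=1,\quad c_j=\frac{c_{j-1}}{2j(2j-1+\g)} .$$
This changes $v$ by $O(y^2)$ and leaves $V$, $\mu$ and $l$ unchanged. So we assume $|D^k\psi|\le C|z|^{4-k}$ for $k\le4$.

We record two more consequences of Lemma \ref{strip}.

\begin{lemma}\label{forward}
Let $K\ge4$, $0<\eta\le1$, $m'\ge0$ and $t_1\ge0$. Let $h\ge-m$ be $mK^{-2}$-admissible in $B_K'\times(-K^2,t_1]\times(0,K)$. Suppose that $h\ge-m'$ on
$$E=\{|x|\le K-1,\ -3\le t\le-2,\ \eta\le y\le K/2\}.$$
Then, for $|X|\le K/2$ and $-2\le t\le t_1$,
$$h\ge-m'-\kappa\eta^2m-4mK^{-2}\big(|X|^2+(2n+3)(t+2)\big).$$
\end{lemma}

\begin{proof}
Lemma \ref{strip}(a), with $r=1$ and $\delta=\eta$, gives $h\ge-m'-\kappa\eta^2m$ at $t=-2$. Now apply Lemma \ref{mp}.
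\end{proof}

\begin{lemma}\label{positive}
Let $h_j$ be uniformly bounded and $F_j$-admissible in $D_4$, with $F_j\to0$. Suppose that $h_j$ converges to a positive function, locally uniformly for $y>0$. Then $h_j\ge cy^{2s}$ in $D_{\delta_0}$ for some $c>0$ and all large $j$.
\end{lemma}

\begin{proof}
Lemma \ref{strip}(a), with $\delta$ arbitrarily small, gives $\liminf_j\inf_{D_2}h_j\ge0$. Then use Lemma \ref{strip}(b), with $2m$ the minimum of the limit on $\overline{D_2'}\times\{\delta_0\}$.
\end{proof}

The function $-v$ is $C$-admissible. Lemmas \ref{strip}, \ref{forward} and \ref{positive} also apply to the derivatives $v_\zeta=\zeta\cdot\nabla_zv$, with $F=\sup|f_\zeta|$. Indeed, the quotients $(v(z+\tau\zeta,y)-v(z,y))/\tau$ with $\tau>0$ are admissible. They are averages of translates of $v_\zeta$, and they converge to $v_\zeta$ locally uniformly for $y>0$. In each application there is room for these translations, except at the top time of a cylinder, which is reached by continuity.

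The proof of Theorem \ref{fb} rests on the next two lemmas.

\begin{lemma}\label{direction}
There are a unit vector $\zeta_0\in\R^{n-1}\times\R$ and $c,r_1>0$ such that $v_{\zeta_0}\ge cy^{2s}$ in $D_{r_1}$.
\end{lemma}

\begin{proof}
Put $S(r)=\sup_{D_r}|u|$ and let $2<\beta<4$. Suppose that $r_j\to0$ and $m_j\ge r_j^\beta$ satisfy
\begin{equation}\label{scales}
S(Rr_j)\le CR^\beta m_j\qquad\text{for }1\le R\le r_0/r_j .
\end{equation}
If $S(r)/r^\beta$ is unbounded, such scales are found as in \cite{CRS}, by maximizing $S(r)/r^\beta$ over $[1/j,r_0]$. In that case $m_j=S(r_j)$ and $m_j/r_j^\beta\to\infty$.

The functions $u_j=u(r_jx,r_j^2t,r_jy)/m_j$ solve \eqref{problem} with obstacles $\psi_j\to0$ in $C^4_{\rm loc}$. Write $v_j=u_j-\psi_j$. By Lemma \ref{apriori}, a subsequence converges to a function $U$, locally uniformly up to $y=0$ and smoothly for $y>0$. We have $LU=0$, and for each $R\ge1$ and large $j$,
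$$|u_j|\le CR^\beta,\qquad|\partial_tv_j|\le CR^{\beta-2}\qquad\text{in }D_R .$$
By Lemma \ref{positive}, it suffices to find a blow-up $U$ and a direction $\zeta$, purely spatial or purely temporal, with $U_\zeta>0$. Let $\alpha$ be the exponent in Theorem \ref{decay}.

\medskip
\underline{Case 1:} \emph{$S(r)/r^{2+\alpha/2}$ is unbounded.}

Blow up with $\beta=2+\alpha/2$, so that $U\not\equiv0$. By Theorem \ref{decay}, $\partial_tu_j\to0$ and $D_x^2u_j\ge-o(1)$ locally uniformly. Hence $U=U(x,y)$ is convex in $x$. Also $U(x,y)\le U(x,0)$, because $Nu_j\ge0$ and $(y^\g\partial_yu_j)_y\le o(1)y^\g$.

The set $Z=\{U(\cdot,0)=0\}$ is closed and convex and contains $0$. It inherits the bound $|Z\cap B_R'|\ge c_0|B_R'|$ for all $R$. The sets $Z/R$ decrease as $R\to\infty$ to a cone, which has positive measure and therefore spans $\R^{n-1}$.

Let $-e$ belong to this cone. The convex function $U(\cdot,y)$ is nonpositive on the ray through $-e$, so $U_e\ge0$. By the strong maximum principle, $U_e>0$ or $U_e\equiv0$. If the second alternative held for every such $e$, then $U=-cy^{2s}$ with $c>0$. Lemma \ref{positive} for $-v_j$ would then give $V=0$ near the origin, which is a free boundary point. So $U_e>0$ for some $e$.

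\medskip
\underline{Case 2:} \emph{$S(r)\le Cr^{2+\alpha/2}$.}

\textit{Step I: two expansions along the $y$-axis.} The idea is to test $V\ge0$ and $\mu\ge0$ against kernels with opposite effects. It comes from the frequency gap of \cite{FS}; for the parabolic case with $s=\frac12$, see \cite{CCT} and the references there.

The flux $w$ is continuous up to $y=0$. This follows from Lemma \ref{linear} at interior points of $\Lambda$, and from \eqref{flux} at all other points. Let $\chi\ge0$ be a thin cutoff equal to $1$ near the origin. Near the origin, $u-P_s*(\chi V)$ has trace $\psi$ and $w-P_\sigma*(\chi\mu)$ has trace $0$. Apply \eqref{expansion} at $z=0$ to both, using the conjugate equation for the second:
\begin{align*}
y^{-2s}u(0,y)&=\int_0^\infty\bar V(\tau)e^{-y^2/4\tau}\,d\tau+b+O(y^2),\\
-y^{-1}u_y(0,y)&=\int_0^\infty\bar\mu(\tau)e^{-y^2/4\tau}\,d\tau+b'+O(y^2).
\end{align*}
Here $\bar V(\tau)=c_s\tau^{-1-s}\int(\chi V)(x,-\tau)W(x,\tau)\,dx\ge0$, and $\bar\mu\ge0$ is defined in the same way with $\sigma$ in place of $s$.

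Both left-hand sides tend to $0$ with $y$, by the bound on $S$ and interior estimates. Hence $b=-\int\bar V$ and $b'=-\int\bar\mu$. The second identity now gives $u_y(0,y)\ge-Cy^3$, so $u(0,y)\ge-Cy^4$. The first then gives
$$0\le\int_0^\infty\bar V(\tau)\big(1-e^{-y^2/4\tau}\big)\,d\tau=-y^{-2s}u(0,y)+O(y^2)\le Cy^2 .$$
Using Fatou's lemma, we conclude that
\begin{equation}\label{axis}
\int_0^\infty\bar V(\tau)\,\frac{d\tau}{\tau}<\infty,\qquad|u(0,y)|\le Cy^{2+2s}.
\end{equation}

\textit{Step II: the blow-up.} Take $\beta=2+2s$. There are two possibilities.
\begin{itemize}
\item[(i)] $S(r)/r^\beta$ is unbounded. Choose the scales as described after \eqref{scales}. Then $U\not\equiv0$, and $U(0,y)=0$ by \eqref{axis}.
\item[(ii)] $S(r)/r^\beta$ is bounded. Since $l>0$, there are $r_j\to0$ and points of $B^*_{r_j^2}$ where $|v|\ge cr_j^\beta$. Take $m_j=r_j^\beta$. The rescaled points accumulate on the $t$-axis, so $U$ does not vanish identically on that axis.
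\end{itemize}
In both cases, for every $R$,
$$\int_0^R\!\!\int_{B_R'}V_j(x,-\tau)W(x,\tau)\tau^{-2-s}\,dx\,d\tau\le C\int_0^{Rr_j^2}\bar V(\tau)\,\frac{d\tau}\tau\longrightarrow0,$$
where $V_j=v_j(\cdot,0)$. Hence $U=0$ on the thin space for $t\le0$.

Apply Lemma \ref{linear} in $Q_R$, first to $U$ and then to its derivatives in $z$. For $i+k\le3$ we get $|D_x^i\partial_t^kU|\le Cy^{2s}R^{2-i-2k}$ in $Q_{R/4}$. Letting $R\to\infty$, we see that for $t\le0$ the function $U$ is a polynomial in $z$ of parabolic degree at most two. Solving the equation in $y$ gives
$$U=y^{2s}\big(p(z)+c'y^2\big),\qquad4(1+s)c'=p_t-\Delta p\qquad(t\le0),$$
where $p_t$ is constant. By \eqref{vertical} for $u_j$ we have $U\le Cy^2$ locally for $t\le0$, so $p\le0$ there.

\textit{Step III: the sign of $U_t$.} Choose the sign so that $\pm p_t\ge0$. Apply Lemma \ref{forward} to $\pm\partial_tv_j$ with $m=CK^{2s}$. Let $j\to\infty$, then $\eta\to0$, then $K\to\infty$. Since $2s<2$, we find that $\pm U_t\ge0$ for all times. If $p_t\ne0$, the strong maximum principle gives $\pm U_t>0$, and we are done.

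If $p_t=0$, both signs are allowed, so $U$ does not depend on $t$. As $U(0,0)=0$, this contradicts (ii). In case (i) we get $p(0)=c'=0$, so $\Delta p=0$. Since $p\le0$, this forces $p\equiv0$ and $U\equiv0$, again a contradiction.
\end{proof}

\begin{lemma}\label{harnack}
Let $h=v_{\zeta_0}$. There are $r_2,\alpha',C>0$ such that, for every unit vector $\xi\in\R^{n-1}\times\R$,
$$|v_\xi|\le Ch\ \ \text{in }D_{2r_2},\qquad\osc_{Q_r(z_0)}\frac{v_\xi}{h}\le Cr^{\alpha'}\quad\text{for }z_0\in D'_{r_2},\ r\le r_2 .$$
\end{lemma}

\begin{proof}
Let $m=\frac c2(\delta_0r)^{2s}$, with $c$ from Lemma \ref{direction}. Fix $r\le r_1/2$ so small that $2r^2\sup|\nabla f|\le m$. Then fix $\e\le1$ with $\e|\nabla_zv|\le m$. Lemma \ref{strip}(b) gives $h\pm\e v_\xi\ge0$ in $D_{\delta_0r}$, which is the first claim.

For the second, let $M(r)$ be the supremum of $h$ in $Q_r(z_0)$, and let $\theta(r)$ be the oscillation of $v_\xi/h$ there. Then $cr^{2s}\le M(r)\le C$. Let $K\ge\max\{4,2/\delta_0\}$ be a large constant, fixed below. Call $r$ \emph{good} if $M(Kr)\le K^{1+s}M(r)$. We claim that every small good $r$ satisfies
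\begin{equation}\label{osc}
\theta(r/K)\le(1-c_1)\,\theta(Kr)+r^{1-s},
\end{equation}
with a fixed $c_1>0$.

We may assume $\theta(Kr)>r^{1-s}$. Let $a$ be the infimum of $v_\xi/h$ in $Q_{Kr}(z_0)$, and put $g=(v_\xi-ah)/\theta(Kr)$. Then $g$ and $h-g$ are nonnegative there, and each is a derivative $v_\zeta$ with $|\zeta|\le Cr^{s-1}$. Rescale $Q_r(z_0)$ to $Q_1$ and divide by $M(r)$. Now
$$\sup_{Q_1}h=1,\qquad0\le g\le h\le K^{1+s}\ \ \text{in }Q_K,\qquad|Lh|+|Lg|\le Cr^{1-s}.$$
If $h<\frac14$ on the set $E$ of Lemma \ref{forward}, that lemma applied to $-h$ gives
$$1\le\tfrac14+\kappa\eta^2K^{1+s}+CK^{s-1}.$$
Fix $K$ large, and then $\eta$ small, so that this is false.

Thus $g$ or $h-g$ is at least $\frac18$ at some point of $E$. By symmetry, say that $g$ is. Since $E\subset\{t\le-2,\ y\ge\eta\}$, the interior Harnack inequality gives $g\ge2c_1$ on $Q_1'\times\{\delta_0/2\}$ when $r$ is small. So $g-c_1h\ge c_1$ on this set, while $g-c_1h\ge-c_1$ in $Q_1$. Lemma \ref{strip}(b), with radius $\frac12$, gives $g\ge c_1h$ in $Q_{1/K}$. This proves \eqref{osc}.

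Finally consider the radii $r_2K^{-j}$ with $1\le j\le J$. Each one that is not good lowers $M$ by a factor $K^{1+s}$. Since $M(r)\ge cr^{2s}$, there are at most $\frac{2s}{1+s}J+C$ of these. So, with $\lambda=\frac{1-s}{2(1+s)}$, at least $\lambda J-C$ indices in $[\lambda J,J]$ are good. Applying \eqref{osc} at every other one of them, we obtain
$$\theta(r_2K^{-J-1})\le C(1-c_1)^{\lambda J/2}+CK^{-(1-s)\lambda J},$$
which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fb}]
By the first claim of Lemma \ref{harnack}, $V$ is nondecreasing along an open cone of directions around $\zeta_0$. The origin is a free boundary point, so near it
$$\Lambda=\{z'+\lambda\zeta_0:\ z'\perp\zeta_0,\ \lambda\le\varphi(z')\}$$
for a Lipschitz function $\varphi$.

Let $\xi\perp\zeta_0$ be a unit vector, and let $a_-$ and $a_+$ be the infimum and supremum of $v_\xi/v_{\zeta_0}$ in $Q_r(z_0)$. In $Q'_r(z_0)$ the function $V$ is nondecreasing along $\xi-a_-\zeta_0$ and nonincreasing along $\xi-a_+\zeta_0$. Hence $a_-\le-\partial_\xi\varphi\le a_+$ almost everywhere on the part of the graph inside $Q_r'(z_0)$.

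Every Euclidean ball of radius $r^2/2$ near the origin lies in such a cylinder. By the second claim of Lemma \ref{harnack}, $\nabla\varphi$ oscillates by at most $Cr^{\alpha'}$ on balls of radius $cr^2$. Therefore $\varphi\in C^{1,\alpha'/2}$.
\end{proof}

\end{document}
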